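\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\om}{\omega}
\newcommand{\EH}{\mathbf{E}}
\newcommand{\CH}{\mathbf{C}}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Compactness for coupled standing waves]{A short proof of compactness for
standing waves of a coupled non-linear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Garrisi's theorems on minimizing sequences and on a
Lyapunov function for two coupled Klein-Gordon equations. Rearrangement estimates
are replaced by the fact that the maximum of two functions has a corner where
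their graphs cross. The original statements are false for some charges. We give a
counterexample, and prove them in every case in which they are true.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
This note simplifies and corrects the results of D.~Garrisi \cite{Gar} on the system
\begin{equation}
\tag{NLKG}
D_{tt}\phi_j-\Delta\phi_j+m_j^2\phi_j+D_jF(\phi)=0,\qquad j=1,2,
\end{equation}
in $\R\times\R^n$, where $n\geq3$ and $m_1,m_2>0$. A standing wave
$\phi_j=e^{-i\om_jt}u_j(x)$ comes from a solution of
\begin{equation}
\tag{ES}
-\Delta u_j+m_j^2u_j+D_jF(u)=\om_j^2u_j,\qquad j=1,2.
\end{equation}
For one equation, stable standing waves were found by J.~Shatah \cite{Sha}.
T.~Cazenave and P.-L.~Lions \cite{CL} derived stability for the Schr\"odinger
equation from the compactness of minimizing sequences. In \cite{BBBM} this
method was applied to the Klein-Gordon energy at fixed charge, and \cite{Gar}
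treats two charges.

Our hypotheses are those of \cite{Gar}. With $\beta>0$, $G\in C^1(\R^2)$,
$G(0)=0$ and $2^*=2n/(n-2)$, they read
\begin{align}
\tag{A1}&F(z)=-\beta|z_1z_2|^\gamma+G(z),\quad 1<\gamma<1+2/n,\\
\tag{A2}&|DG(z)|\leq g(|z|),\quad g(s):=c(s^{p-1}+s^{q-1}),\quad
2\gamma<p\leq q<2^*,\\
\tag{A3}&G(z)=G(|z_1|,|z_2|)\geq0,\\
\tag{A4}&\textstyle\int G(u_1^*,u_2^*)\leq\int G(u_1,u_2)\quad
\text{for }0\leq u_1,u_2\in H^1(\R^n),\\
\tag{A5}&V(z):=F(z)+\tfrac12(m_1^2z_1^2+m_2^2z_2^2)\geq0.
\end{align}
The star denotes Steiner rearrangement; Schwarz rearrangement would do as well.

We write $H=H^1(\R^n,\R^2)$, and $\no\cdot$ is the $L^2$ norm. Products of pairs
and inequalities between pairs are understood componentwise, and
$[z]:=(|z_1|,|z_2|)$. For charges $C=(C_1,C_2)>0$, let
\begin{gather*}
E(u,\om)=\frac12\no{Du}^2+\frac12\no{\om u}^2+\int V(u),\\
M_C=\{(u,\om)\in H\times\R^2 : \om_j\no{u_j}^2=C_j,\ j=1,2\}.
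\end{gather*}
Let $m_C$ be the infimum of $E$ on $M_C$ and $K_C$ the set of minimizers.
A negative charge is reduced to a positive one by changing the sign of $\om_j$.

Theorem~A of \cite{Gar} asserts, with no restriction on $C$, that minimizing
sequences are compact up to translations. \emph{In this generality the assertion
is false}: Theorem~C below gives an example with no minimizer. The assertion
turns out to hold if and only if
\begin{equation}
\tag{S}
m_C<m_{C'}+\sum_{j=1}^2m_j(C_j-C_j')\quad\text{whenever }0<C'\leq C,\ C'\neq C.
\end{equation}
This says that it costs energy to spread part of the charge thinly over space.

\begin{theoremA}
Let $(u^k,\om^k)$ be a minimizing sequence for $E$ on $M_C$. After passing to a
subsequence and translating each $u^k$,
\[
u^k\wk u\text{ in }H,\qquad Du^k\to Du\text{ in }L^2,\qquad\om^k\to\om,
\]
and at least one component of $u^k$ converges strongly in $H^1$.
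If \textup{(S)} holds, then $u^k\to u$ in $H$ and $(u,\om)\in K_C$.
\end{theoremA}

The difficulty is to prevent $u^k$ from splitting into two bumps. Condition (S)
plays no part in this; it enters only in the last line of the proof.
In \cite{Gar} splitting is excluded by minimizing on balls, approximating by
polynomials, and proving a quantitative Steiner inequality based on an idea of
J.~Byeon \cite{Bye}. The shortest later method we know is that of T.~Gou and
L.~Jeanjean \cite{GJ}, written for focusing powers and inspired by N.~Ikoma
\cite{Iko}. They extract two bumps and note that both are minimizers, hence
regular. They then symmetrize the bumps and merge them, using the strict gradient
inequality for M.~Shibata's coupled rearrangement \cite{Shi}.

We keep their extraction of two bumps and show that \emph{regularity alone
already gives the contradiction}. If $u,v\geq0$ are the bumps, then the pair
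$\max(u,v)$, $\min(u,v)$ has the same total masses and no more energy. So
$\max(u,v)$ is a minimizer too, and is of class $C^1$. But $v$ can be moved so
that this maximum has a corner. We need no symmetry or decay of minimizers, and
no form of the P\'olya-Szeg\H{o} inequality. Comparing minimizers through their
maximum and minimum is a classical device in unconstrained problems, see
J.~Moser \cite{Mos}. We do not know of an earlier use of it for strict
sub-additivity.

The second result takes place in $X=H^1(\R^n,\C^2)\oplus L^2(\R^n,\C^2)$, with its
norm distance $d$. For $\Phi=(\phi,\psi)\in X$, the energy and the charges are
\[
\EH(\Phi)=\frac12\no\psi^2+\frac12\no{D\phi}^2+\int V([\phi]),\qquad
\CH_j(\Phi)=-\mathrm{Im}\int\psi_j\overline{\phi_j}.
\]
The ground state is the translation invariant set
\[
\Gamma_C=\{(\theta u,-i\om\theta u):(u,\om)\in K_C,\ \theta\in\C^2,\
|\theta_1|=|\theta_2|=1\},
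\]
and we agree that $d(\Phi,\emptyset)=\infty$.

\begin{theoremB}
The following are equivalent.
\begin{itemize}
\item[(a)] Condition \textup{(S)} holds.
\item[(b)] Every minimizing sequence for $E$ on $M_C$ has a subsequence which,
after translations, converges in $H\times\R^2$ to a minimizer.
\item[(c)] For every sequence $(\Phi^k)\subset X$, one has
$d(\Phi^k,\Gamma_C)\to0$ if and only if $\EH(\Phi^k)\to m_C$ and
$\CH_j(\Phi^k)\to C_j$ for $j=1,2$.
\end{itemize}
\end{theoremB}

Statements (b) and (c) are the conclusions of Theorems~A and~B of \cite{Gar}, so
we obtain both whenever they are true. That an inequality like (S) should be
necessary is part of the general principle of Lions \cite{Lio}. The last result
shows that (S) is often automatic, but not always.

\begin{theoremC}
\textup{(i)} Statements \textup{(a)--(c)} hold for all $C>0$ if
\[
\frac{2\gamma}{2-\gamma}<\min\Big\{p,2+\frac4n\Big\},\qquad\text{or if}\qquad
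n\leq4\ \text{ and }\ p>2+\frac4n.
\]
\textup{(ii)} Let $n=3$, $m_1=m_2=1$ and
\[
F(z)=-\tfrac34|z_1z_2|^{4/3}+\tfrac13|z_1|^3+z_1^4.
\]
Then \textup{(A1)--(A5)} hold, but $K_C=\emptyset$ if $C_2=1$ and $C_1$ is large.
\end{theoremC}

The gap in \cite{Gar} is in its Proposition~4. The statement allows the piece that
splits off to have zero mass in one component, while the proof needs both masses
to be positive.

Theorem~A is proved in Sections~1--4, Theorem~B in Section~5 and Theorem~C in
Section~6. No result of \cite{Gar} is used. We do not discuss the Cauchy problem.

\section{Regularity properties}
\noindent
For $u\in H$ we set
\[
J(u)=\frac12\no{Du}^2+\int F(u),\qquad\mu(u)=(\no{u_1}^2,\no{u_2}^2).
\]
Both are unchanged by isometries of $\R^n$ and by $u\mapsto[u]$. Since
$|DF(z)|\leq c(|z|^{2\gamma-1}+|z|^{q-1})$, the functional $J$ is of class $C^1$,
and on any measurable set $\Omega$ H\"older's inequality gives
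\begin{equation}
\label{eq:lip}
\int_\Omega|F(u)-F(v)|\leq c\sum_{r\in\{2\gamma,q\}}
\big(\no u_{L^r(\Omega)}+\no v_{L^r(\Omega)}\big)^{r-1}\no{u-v}_{L^r(\Omega)}.
\end{equation}
The same bound holds for $G$. In particular $J$ is Lipschitz on bounded subsets
of $H$. The next two facts are standard; the first is a case of the Brezis-Lieb
lemma \cite{BL}.

\begin{prop}
\label{prop:reg}
\textup{(a)} If $u\in H$ and $z^k\wk0$ in $H$, then
\[
J(u+z^k)=J(u)+J(z^k)+o(1),\qquad\mu(u+z^k)=\mu(u)+\mu(z^k)+o(1).
\]
\textup{(b)} If $\lambda\in\R^2$ and $u\in H$ is a weak solution of
\begin{equation}
\label{eq:EL}
-\Delta u_j+\lambda_ju_j+D_jF(u)=0,\qquad j=1,2,
\end{equation}
then $u\in C^1(\R^n,\R^2)$.
\end{prop}
\begin{proof}
(a). The claim is clear for the quadratic terms. By \eqref{eq:lip} and density we
may assume that $u$ is supported in a ball $B$. Then $F(u+z^k)-F(u)-F(z^k)$
vanishes outside $B$. It tends to $0$ in $L^1(B)$ by \eqref{eq:lip} and
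Rellich's theorem.

(b). We have $|\Delta u|\leq c(1+|u|^{q-1})$. If $u\in L^r_{loc}$ with
$2^*\leq r<\infty$, interior regularity for the Laplacian \cite[Chapter~9]{GT}
gives $u\in W^{2,r/(q-1)}_{loc}$. By Sobolev's embedding, $u\in L^t_{loc}$ for
every finite $t\geq1$ with $1/t\geq1/r-(1-q/2^*)$. Starting from $r=2^*$, we reach
every finite exponent in finitely many steps. Hence $u\in W^{2,t}_{loc}$ for some
$t>n$, and $u\in C^1$.
\end{proof}

We also use the vanishing lemma of Lions \cite[Part~2, Lemma~I.1]{Lio}:
\emph{if a bounded sequence in $H$ fails to tend to $0$ in $L^r$ for some
$2<r<2^*$, then a subsequence, suitably translated, has a non-zero weak limit.}

\section{The variational setting}
\noindent
For $\rho\in[0,\infty)^2$ let $I_\rho=\inf\{J(u):\mu(u)=\rho\}$. We call $u\in H$
\emph{minimal} if $J(u)=I_{\mu(u)}$.

\begin{lemma}
\label{lem:I}
\begin{itemize}
\item[(i)] $-\infty<I_\rho\leq0$, and $I_\rho<0$ if $\rho>0$.
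\item[(ii)] $I_{\tau+\sigma}\leq I_\tau+I_\sigma$. In particular $I$ is
non-increasing in each variable.
\item[(iii)] If $(z^k)$ is bounded in $H$ and $\mu(z^k)\to\rho$, then
$\liminf J(z^k)\geq I_\rho$.
\item[(iv)] A minimal $u\neq0$ has two non-zero components, solves \eqref{eq:EL}
for some $\lambda$, and is of class $C^1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). By (A5), $J(u)\geq\frac12\no{Du}^2-\frac12\sum m_j^2\no{u_j}^2$, so $I_\rho$
is finite. Fix $0\leq\zeta\in C_c^\infty(\R^n)$ with $\no\zeta=1$, and put
\begin{equation}
\label{eq:spread}
z_{\rho,t}(x)=(\sqrt{\rho_1},\sqrt{\rho_2})\,t^{n/2}\zeta(tx).
\end{equation}
Then $\mu(z_{\rho,t})=\rho$ and, as $t\to0$,
\[
J(z_{\rho,t})=-c(\rho_1\rho_2)^{\gamma/2}t^{n(\gamma-1)}
+O\big(t^2+t^{n(p-2)/2}\big)
\]
with $c>0$. This tends to $0$. If $\rho>0$ it is negative for small $t$, because
$n(\gamma-1)$ is smaller than the other two exponents.

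(ii). Apply Proposition~\ref{prop:reg}(a) to $u+v(\cdot-ke_1)$, where
$\mu(u)=\tau$ and $\mu(v)=\sigma$, and use (iii).

(iii). If $\rho>0$, multiply the components of $z^k$ by factors tending to $1$ to
achieve $\mu=\rho$; this changes $J$ by $o(1)$. Otherwise one component tends to
$0$ in $L^2$, hence in $L^{2\gamma}$, and $\liminf J(z^k)\geq0\geq I_\rho$.

(iv). If a component of $u$ were zero, then
$J(u)\geq\frac12\no{Du}^2>0\geq I_{\mu(u)}$. So the Lagrange multiplier rule
applies, and then Proposition~\ref{prop:reg}(b).
\end{proof}

On $M_C$ the frequencies are determined by $u$. Eliminating them gives
\begin{equation}
\label{eq:h}
E(u,\om)=J(u)+h(\mu(u)),\qquad m_C=\inf_{\rho>0}\big(I_\rho+h(\rho)\big),
\end{equation}
where
\[
h(\rho)=\frac12\sum_{j=1}^2\Big(m_j^2\rho_j+\frac{C_j^2}{\rho_j}\Big).
\]
In particular, $u$ is minimal whenever $(u,\om)\in K_C$.

\begin{lemma}
\label{lem:bdd}
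The sublevel sets of $E$ in $M_C$ are bounded in $H\times\R^2$.
\end{lemma}
\begin{proof}
On $M_C$ we have $E=\frac12\no{Du}^2+\frac12\sum C_j\om_j+\int V(u)$, and all terms
are non-negative. This bounds $\no{Du}$, $\om$ and $\int V(u)$. Since
$2<2\gamma<2^*$, we have $|z|^2\leq c(V(z)+|z|^{2^*})$, so Sobolev's inequality
bounds $\no u$.
\end{proof}

\section{The strict sub-additivity property}
\noindent
We write $\vee$ and $\wedge$ for the componentwise maximum and minimum.
Assumption (A4) is used only through its pointwise form \eqref{eq:sub}, an
observation which goes back to G.~G.~Lorentz \cite{Lor}.

\begin{lemma}
\label{lem:sub}
For $a,b\in[0,\infty)^2$,
\begin{equation}
\label{eq:sub}
F(a\vee b)+F(a\wedge b)\leq F(a)+F(b).
\end{equation}
Consequently, for $0\leq u,v\in H$,
\[
J(u\vee v)+J(u\wedge v)\leq J(u)+J(v),\qquad
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v).
\]
\end{lemma}
\begin{proof}
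If $a$ and $b$ are ordered, there is nothing to prove. Otherwise, say
$a_1\geq b_1$ and $a_2\leq b_2$. For the coupling term, \eqref{eq:sub} then reads
$(a_1^\gamma-b_1^\gamma)(b_2^\gamma-a_2^\gamma)\geq0$.

Rearrangement does not increase $L^r$ distances \cite[Theorem~3.5]{LL}, so (A4)
extends to step functions by density and \eqref{eq:lip}. Apply it to
$a\mathbf 1_Q+b\mathbf 1_{Q'}$, where $Q$ is a unit cube and $Q'$ is a disjoint
translate of $Q$ in the direction of symmetrization. The rearranged function
takes each of the values $a\vee b$ and $a\wedge b$ on a set of measure one, and
vanishes elsewhere. This is \eqref{eq:sub} for $G$.

Finally, at almost every point $u_j\vee v_j$ and $u_j\wedge v_j$ coincide,
together with their gradients, with $u_j$ and $v_j$ in some order.
\end{proof}

\begin{prop}
\label{prop:key}
If $u,v\in H\setminus\{0\}$, then $I_{\mu(u)+\mu(v)}<J(u)+J(v)$.
\end{prop}
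\begin{proof}
Call a pair $(u,v)$ \emph{optimal} if $J(u)+J(v)\leq I_{\mu(u)+\mu(v)}$. By
Lemma~\ref{lem:I}(ii), both members of an optimal pair are minimal, hence of
class $C^1$. A pair stays optimal if either member is composed with an isometry.

Suppose that $(u,v)$ is optimal and $u,v\neq0$. We may assume that $u,v\geq0$ and
$\sup u_1\leq\sup v_1$. Since $u_1\neq0$, there is a point $x$ with
$Du_1(x)\neq0$. It is not an extremum of $u_1$, so
\[
\inf v_1=0<u_1(x)<\sup v_1.
\]
Hence $v_1(y)=u_1(x)$ for some $y$. Translate $u$ and $v$ so that $x=y=0$.
Replacing $v$ by $v(-\,\cdot)$ if necessary, we have
\[
u_1(0)=v_1(0),\qquad Du_1(0)\neq Dv_1(0).
\]
By Lemma~\ref{lem:sub} the pair $(u\vee v,u\wedge v)$ is optimal, so
$w=u_1\vee v_1$ is of class $C^1$. Both $w-u_1$ and $w-v_1$ have a minimum at $0$.
Thus $Du_1(0)=Dw(0)=Dv_1(0)$, a contradiction.
\end{proof}

\section{Concentration of minimizing sequences}
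\noindent
We now extract two bumps, as in \cite{GJ}.

\begin{theorem}
\label{thm:conc}
Let $(u^k)$ be bounded in $H$, with $\mu(u^k)\to\rho>0$ and $J(u^k)\to I_\rho$.
After passing to a subsequence and translating,
\[
u^k\wk u\text{ in }H,\qquad Du^k\to Du\text{ in }L^2,\qquad J(u)=I_\rho.
\]
Moreover $u$ is minimal, and $\tau:=\mu(u)$ satisfies $0<\tau\leq\rho$, with
$\tau_j=\rho_j$ for at least one $j$.
\end{theorem}
\begin{proof}
Since $I_\rho<0$ and $G\geq0$, the sequence does not tend to $0$ in $L^{2\gamma}$.
By the vanishing lemma we may assume that $u^k\wk u\neq0$; clearly $\tau\leq\rho$.
Put $z^k=u^k-u$.

Suppose that $z^k(\cdot+y_k)\wk v\neq0$ along a subsequence. By
Proposition~\ref{prop:reg}(a), used twice, $r^k=z^k(\cdot+y_k)-v$ satisfies
\[
\mu(r^k)\to\sigma:=\rho-\mu(u)-\mu(v),\qquad J(r^k)\to I_\rho-J(u)-J(v).
\]
Lemma~\ref{lem:I} and Proposition~\ref{prop:key} give the contradiction
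\[
I_\rho\geq J(u)+J(v)+I_\sigma>I_{\rho-\sigma}+I_\sigma\geq I_\rho.
\]
So $z^k\to0$ in $L^{2\gamma}\cap L^q$ by the vanishing lemma, and therefore
\[
I_\rho=J(u)+\tfrac12\no{Dz^k}^2+o(1).
\]
As $J(u)\geq I_\tau\geq I_\rho$, we obtain $Dz^k\to0$ and $J(u)=I_\tau=I_\rho$.
Then $\tau>0$ by Lemma~\ref{lem:I}(iv). Also
$I_{\rho-\tau}\geq I_\rho-I_\tau=0$, so $\rho-\tau$ has a zero entry by
Lemma~\ref{lem:I}(i).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:bdd} the sequence is bounded, and we may assume that
$\om^k\to\om$ and $\mu(u^k)\to\rho$. Then $\om\rho=C$, so $\om,\rho>0$. By
\eqref{eq:h} and Lemma~\ref{lem:I}(iii), $J(u^k)\to m_C-h(\rho)=I_\rho$.
Theorem~\ref{thm:conc} now gives the first assertion, because $u^k_j$ converges
strongly when $\tau_j=\rho_j$.

For every $\sigma\geq\tau$ we have $I_\sigma\leq I_\tau=I_\rho$, hence
$h(\sigma)\geq h(\rho)$ by \eqref{eq:h}. So if $\tau_j<\rho_j$, then
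$D_jh(\rho)=0$, that is, $\om_j=m_j$. With $C'=\om\tau$ we have
$(u,\om)\in M_{C'}$ and
\[
m_C=E(u,\om)+\frac12\sum_j(m_j^2+\om_j^2)(\rho_j-\tau_j)
\geq m_{C'}+\sum_jm_j(C_j-C_j').
\]
Under (S) this forces $C'=C$, so $\tau=\rho$, $u^k\to u$ in $H$ and
$(u,\om)\in K_C$.
\end{proof}

\section{The Lyapunov function}
\noindent
As in \cite{BBBM,Gar}, we apply compactness to the moduli and then show that the
phases are constant. The second step needs the following fact.

\begin{lemma}
\label{lem:pos}
If $u\neq0$ is minimal, then $u_1$ and $u_2$ vanish nowhere.
\end{lemma}
\begin{proof}
We may assume $u\geq0$. Take $a=(s+\varepsilon,0)$ and $b=(s,t)$ in
\eqref{eq:sub}, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives
\begin{equation}
\label{eq:coop}
D_1F(s,t)\leq D_1F(s,0)\leq g(s)\qquad(s,t\geq0).
\end{equation}
Since $u$ is continuous, \eqref{eq:EL} shows that on each ball
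$-\Delta u_1+cu_1\geq0$ weakly, for some $c>0$. By the strong maximum principle
\cite[Theorem~8.19]{GT}, such a non-negative function is either positive or
identically zero on the ball. Hence $u_1>0$, and likewise $u_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~A shows that (a) implies (b). For the rest we use an identity. Let
$\Phi=(\phi,\psi)\in X$ with $\phi_1,\phi_2\neq0$, and put
$\nu_j=\CH_j(\Phi)/\no{\phi_j}^2$. Expanding the last square below, we find
\begin{equation}
\label{eq:id}
\EH(\Phi)=E([\phi],\nu)+\frac12\big(\no{D\phi}^2-\no{D[\phi]}^2\big)
+\frac12\no{\psi+i\nu\phi}^2.
\end{equation}
The middle term is non-negative, since $|D|\phi_j||\leq|D\phi_j|$.

\smallskip
\emph{(b) implies (c).} The set $\Gamma_C$ is bounded, $\EH=m_C$ and $\CH_j=C_j$
on it, and these functionals are Lipschitz on bounded sets. This gives one
direction.

Conversely, let $\EH(\Phi^k)\to m_C$ and $\CH_j(\Phi^k)\to C_j$. It suffices to
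find a subsequence along which $d(\Phi^k,\Gamma_C)\to0$. For large $k$ put
$\om_j^k=C_j/\no{\phi_j^k}^2=(1+o(1))\nu_j^k$. The terms of $E$ are non-negative,
so
\[
m_C\leq E([\phi^k],\om^k)\leq(1+o(1))E([\phi^k],\nu^k)\leq(1+o(1))\EH(\Phi^k).
\]
Thus $([\phi^k],\om^k)$ is minimizing, and the last two terms of \eqref{eq:id}
tend to $0$. By (b), after extraction and translations,
\[
([\phi^k],\om^k)\to(u,\om)\in K_C,\qquad
\phi^k\wk\phi\text{ in }H^1,\qquad[\phi]=u.
\]
Since $\no{\phi^k}_{H^1}\to\no u_{H^1}\leq\no\phi_{H^1}$, the convergence of
$\phi^k$ is strong and $\no{D\phi}=\no{Du}$. By Lemma~\ref{lem:pos}, the $C^1$
function $u_j$ is positive. So $\theta_j=\phi_j/u_j$ lies in $H^1_{loc}$, has
modulus one, and satisfies
\[
|D\phi_j|^2=|Du_j|^2+u_j^2|D\theta_j|^2.
\]
Therefore $\theta$ is constant. As $\psi^k+i\nu^k\phi^k\to0$ and $\nu^k\to\om$, we
conclude that $\Phi^k\to(\theta u,-i\om\theta u)\in\Gamma_C$.

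\smallskip
\emph{(c) implies (a).} Suppose that (S) fails at $C'$. Take a minimizing sequence
$(u^k,\om^k)$ on $M_{C'}$ with $u^k\geq0$ compactly supported. Let
$\sigma_j=(C_j-C_j')/m_j$, and let $z^k$ be the function $z_{\sigma,1/k}$ of
\eqref{eq:spread}, translated off the support of $u^k$. With $m=(m_1,m_2)$, put
\[
\Phi^k=\big(u^k-z^k,\ -i(\om^ku^k-mz^k)\big).
\]
Then $\CH_j(\Phi^k)=C_j$ and
$\EH(\Phi^k)\to m_{C'}+\sum m_j(C_j-C_j')\leq m_C$. By \eqref{eq:id} the limit
equals $m_C$.

Choose $j$ with $\sigma_j>0$. For $(\phi,\psi)\in\Gamma_C$ the real part of
$\phi_j$ does not change sign, by Lemma~\ref{lem:pos}. Hence
$d(\Phi^k,\Gamma_C)^2\geq\min\{C_j'/\om_j^k,\sigma_j\}$, which stays away from $0$
by Lemma~\ref{lem:bdd}. So (c) fails.
\end{proof}

\section{The admissible charges}
\begin{proof}[Proof of Theorem C (i)]
Take $u,\tau,\rho$ from the proof of Theorem~A. It suffices to show that
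$\tau=\rho$, since this gives (b). Suppose, say, that $\tau_1<\rho_1$.

\smallskip
\emph{First case: $s:=2\gamma/(2-\gamma)<\min\{p,2+4/n\}$.} Let $w\in H$ with
$\no{w_1}^2=\rho_1-\tau_1$, and put $\sigma=(\rho_1,\rho_2+\no{w_2}^2)$. Then
$I_\sigma\leq J(u)+J(w)$ by Lemma~\ref{lem:I}(ii), and
$h(\sigma)\leq h(\rho)+\frac12m_2^2\no{w_2}^2$. As $J(u)+h(\rho)=m_C$,
\eqref{eq:h} yields
\[
J(w)+\tfrac12m_2^2\no{w_2}^2\geq0.
\]
Choose $w=(a,\delta a^{s/2})\,\xi(a^{2/n}x)$, where $0<a,\delta<1$,
$\xi\in C_c^\infty$ and $\no\xi^2=\rho_1-\tau_1$. Since $\gamma(1+s/2)=s$, the left
side multiplied by $a^2$ is
\[
\Big(\tfrac12m_2^2\delta^2\no\xi^2-\beta\delta^\gamma\int|\xi|^{2\gamma}\Big)a^s
+O(a^{2+4/n}+a^p).
\]
As $\gamma<2$, this is negative if first $\delta$ and then $a$ is taken small, a
contradiction.

\smallskip
\emph{Second case: $n\leq4$ and $\delta:=n(p-2)/2-2>0$.} We use a Liouville
argument, in the spirit of \cite{Iko}. By Lemma~\ref{lem:pos} we may assume
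$u>0$. The function $u$ minimizes $J$ on $\{\mu\leq\rho\}$ and the first
constraint is not active. So $\Delta u_1=D_1F(u)\leq g(u_1)$, by \eqref{eq:coop}.

On $|x|\geq1$ let $b=\varepsilon(|x|^{-n/2}+|x|^{-n/2-\delta})$. Recall that
$\Delta|x|^{-\alpha}=\alpha(\alpha+2-n)|x|^{-\alpha-2}$. Since $n/2\geq n-2$, for
small $\varepsilon$ we have
\[
\Delta b\geq\varepsilon\delta^2|x|^{-n(p-1)/2}\geq g(b),\qquad
b<u_1\ \text{ on }|x|=1.
\]
For $\kappa>0$, the function $\varphi=(b-u_1-\kappa)_+$ has compact support in
$\{|x|>1\}$. Testing the two differential inequalities with it gives
$-\int|D\varphi|^2\geq\int(g(b)-g(u_1))\varphi\geq0$, so $\varphi=0$. Hence
$u_1\geq b$ on $|x|\geq1$, which is impossible because $b$ is not square
integrable.
\end{proof}

In the counterexample, a fixed amount of the second field can bind only a bounded
amount of the first. This resembles the bound on the number of electrons in
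Thomas-Fermi-von Weizs\"acker theory \cite{BBL}.

\begin{proof}[Proof of Theorem C (ii)]
Assumptions (A1)--(A3) hold with $\gamma=4/3$, $p=3$, $q=4$. Assumption (A4) holds
with equality, since $G$ depends on $z_1$ only. Young's inequality gives
\[
|z_1z_2|^{4/3}=(4z_1^4)^{1/3}(z_2^2/2)^{2/3}\leq\tfrac43z_1^4+\tfrac13z_2^2,
\]
so $F(z)\geq-z_2^2/4$ and (A5) holds.

Let $C=(C_1,1)$ with $C_1\geq1$, and suppose that $(u,\om)\in K_C$. We may assume
$u\geq0$. Put $\rho=\mu(u)$ and $\delta=-I_{(1,1)}>0$. We will bound $C_1$ in terms
of $\delta$ alone. Since $u$ minimizes $J+h\circ\mu$,
\begin{align}
\label{eq:one}
-\Delta u_1+\lambda_1u_1+u_1^2+4u_1^3&=u_1^{1/3}u_2^{4/3},\\
\label{eq:two}
-\Delta u_2+\lambda_2u_2&=u_1^{4/3}u_2^{1/3},
\end{align}
where $\lambda_j=2D_jh(\rho)=1-C_j^2/\rho_j^2$. As $\rho$ minimizes $I+h$ and $I$ is
non-increasing, $\lambda_j\geq0$. In particular $C_1\leq\rho_1$.

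\smallskip
\emph{Bounds for $\rho_2$ and $\lambda_2$.} By \eqref{eq:h},
$m_C\leq I_{(C_1,1)}+h(C_1,1)\leq-\delta+C_1+1$. Since
$\frac12(\rho_1+C_1^2/\rho_1)\geq C_1$, it follows that
\[
J(u)+\tfrac12(\rho_2+1/\rho_2)\leq1-\delta.
\]
With $J(u)\geq-\rho_2/4$ this gives $\rho_2\leq4$. It also gives $J(u)\leq-\delta$,
whence $A:=\int(u_1u_2)^{4/3}\geq\delta$. Because $u$ is minimal, the function
\[
t\mapsto J\big(t^{3/2}u(t\,\cdot)\big)=\frac{t^2}2\no{Du}^2-\frac{3t}4A
+\frac{t^{3/2}}3\int u_1^3+t^3\int u_1^4
\]
is stationary at $t=1$, so $\no{Du}^2\leq3A/4$. Testing \eqref{eq:two} with $u_2$,
we get $\lambda_2\rho_2=A-\no{Du_2}^2\geq\delta/4$. Thus $\lambda_2\geq2\eta$, where
$\eta:=\delta/32$.

\smallskip
\emph{Bound for $\rho_1$.} Let $a=\sqrt\eta/4$. By Young's inequality there is
$K=K(\eta)$ such that, for $s,t\geq0$,
\begin{align*}
s^{1/3}t^{4/3}&=(s^2)^{1/6}\,t^{1/3}\,(t^2)^{1/2}\leq\tfrac14s^2+a\eta t+Kt^2,\\
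a\,s^{4/3}t^{1/3}&=a\,(\eta^{-1/2}s^2)^{2/3}(\eta t)^{1/3}
\leq\tfrac14s^2+a\eta t.
\end{align*}
Adding $a$ times \eqref{eq:two} to \eqref{eq:one}, we obtain
\[
-\Delta(u_1+au_2)+\tfrac12u_1^2\leq Ku_2^2.
\]
Test this with $\chi(x/R)$, where $\chi\in C_c^\infty(\R^3)$, $0\leq\chi\leq1$ and
$\chi(0)=1$. The contribution of the Laplacian is at most
$R^{-1/2}\no{\Delta\chi}\,\no{u_1+au_2}$ in absolute value. Letting $R\to\infty$
gives
\[
C_1\leq\rho_1\leq2K\rho_2\leq8K.
\]
So there is no minimizer when $C_1>\max\{1,8K\}$.
\end{proof}

\end{document}
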